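\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cD{{\mathcal D}}
\newcommand\cI{{\mathcal I}}
\newcommand\lk{{\mathfrak k}}
\newcommand\fg{{\mathfrak g}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\eps{\varepsilon}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}

\title{On Horn's problem for the Virasoro algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Horn's problem asks which coadjoint orbits are contained in a sum of given
coadjoint orbits. We solve it for the Virasoro algebra, for any number of
orbits of nonzero central charge. Equivalently, we determine the possible
monodromies of a convex combination of Hill operators with given monodromies.
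The orbits need not contain a constant potential, and their energy need not be
bounded below. In contrast with the case of compact groups, the answer is not
convex. Apart from explicit equality cases, it is the union of two regions, one
defined by a linear inequality and the other by an inequality between integer
oscillation numbers.

We also solve Horn's problem, for two orbits of positive levels and central
charges, for the semidirect product of the Virasoro algebra with an untwisted
affine Lie algebra. The linear inequality is then replaced by a countable
family of inequalities coming from affine Schubert calculus.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cQ$ be the space of smooth real functions on $\RR$ of period $1$, called
{\it potentials}. Let $\cD$ be the group of smooth diffeomorphisms $\varphi$ of
$\RR$ such that $\varphi(x+1)=\varphi(x)+1$. It acts on $\cQ$ by
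\begin{equation}\label{eq:action}
q^\varphi=(q\circ\varphi)\,\varphi'^2
+\tfrac12(\log\varphi')''-\tfrac14\big((\log\varphi')'\big)^2 .
\end{equation}
The elements of central charge $c\neq0$ in the smooth dual of the Virasoro
algebra are the Hill operators $c(\partial^2+q)$, and \eqref{eq:action} is the
coadjoint action. A coadjoint orbit of nonzero central charge is thus a pair
$(c,O)$, where $O$ is an orbit of $\cD$ in $\cQ$. For positive
$c_1,\dots,c_r$ with sum $c$, the orbit $(c,O)$ is contained in the sum of the
orbits $(c_i,O_i)$ if and only if
$$
O\subset t_1O_1+\cdots+t_rO_r,\qquad\mbox{where }t_i=c_i/c .
$$
Our aim is to decide when this happens.

We need three invariants of the equation $u''+qu=0$. Let $\alpha(q)\geq0$ be
the mean number of zeros per unit length of a nonzero solution. If
$\alpha(q)=0$, the Floquet multipliers are $e^{\pm\gamma}$ for some real
$\gamma$. The {\it height} of $q$ is
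$$
h(q)=\pi^2\alpha(q)^2\ \mbox{ if }\alpha(q)>0,\qquad
h(q)=-\gamma^2\ \mbox{ if }\alpha(q)=0 .
$$
The height of a constant potential is its value. Let
$f_q(x)\in\,]x,+\infty]$ be the first zero after $x$ of a nonzero solution
vanishing at $x$, and let $f_q^n$ be the $n$-th iterate of $f_q$. Set
\begin{align*}
k(q)&=\max\{n\geq0\,:\,f_q^n(x)<x+1\mbox{ for some }x\},\\
m(q)&=\min\{n\geq1\,:\,f_q^n(x)>x+1\mbox{ for some }x\}.
\end{align*}
The numbers $h$, $k$ and $m$ depend only on the orbit of $q$. They are listed
in Section~\ref{sec:hill}. An orbit is said to be {\it constant} if it contains
a constant potential.

\begin{theo}\label{th:main}
Let $r\geq2$, let $t_1,\dots,t_r$ be positive numbers with sum $1$, and let
$O,O_1,\dots,O_r$ be orbits in $\cQ$. Then
$$
O\subset t_1O_1+\cdots+t_rO_r
$$
if and only if one of the following conditions holds:
\begin{itemize}
\item[(i)] $m(O)\leq k(O_1)+\cdots+k(O_r)$;
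\item[(ii)] $h(O)<t_1h(O_1)+\cdots+t_rh(O_r)$;
\item[(iii)] $h(O)=t_1h(O_1)+\cdots+t_rh(O_r)$, and the $r+1$ orbits are either
all constant or all equal.
\end{itemize}
\end{theo}

For unitary groups, Horn's problem was solved by Klyachko \cite{Kly} and
Knutson--Tao \cite{KT}. For compact groups, see \cite{BS,BK}. For the Virasoro
algebra, the closest results that we know concern a single orbit. Witten
\cite{Wit} and Balog--Feh\'er--Palla \cite{BFP} studied the orbits on which the
energy $-\int_0^1q$ is bounded below, and Neeb \cite{Neeb} proved convexity
theorems for the Virasoro group. The orbits in question are those with $k=0$,
and the known energy bound is the reason for the linear inequality when all the
$k(O_i)$ vanish. We know of no earlier description of sums of orbits.

Condition (i) has no analogue for compact groups. It does not involve the
central charges, and it makes the answer discontinuous and nonconvex. For
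example, let $O_1=O_2$ be the orbit of a constant $\eta$. If $\eta\leq\pi^2$,
the constants in $t_1O_1+t_2O_2$ form the interval $]-\infty,\eta]$. If
$\pi^2<\eta<4\pi^2$, they form the interval $]-\infty,4\pi^2[$.

\bigskip
The proof has four steps.

\bigskip
\noindent{\sc Step 1.} If (i) fails, then at most one of the $k(O_i)$ is
nonzero, unless all the summands are equal.

We iterate the minimum of the maps $f_{q_i}$ and count how often each of them
is used (Lemma~\ref{lem:count}). Staircases of a similar kind occur for
rotation numbers of products of circle homeomorphisms \cite{JN,CW}.

\bigskip
\noindent{\sc Step 2.} If (i) fails, then the linear inequality holds.

The energy is unbounded on an orbit with $k\geq1$, so we cannot simply
integrate. We prove instead a differential inequality for the height along a
segment of potentials (Proposition~\ref{prop:ineq}).

\bigskip
\noindent{\sc Step 3.} If a potential belongs to a sum of at least two orbits,
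then so does every pointwise smaller potential.

This is Proposition~\ref{prop:lower}. It uses fast oscillations, in the spirit
of Nash \cite{Nash}, followed by a fixed point argument.

\bigskip
\noindent{\sc Step 4.} Construction of large elements of the sum.

For (ii) we compare with constants. For (i) we use narrow wells at distinct
points of the circle (Proposition~\ref{prop:exist}).

\bigskip
Theorem~\ref{th:main} also settles the other signs of the central charges.
Given orbits whose central charges are nonzero and add up to zero, one asks
whether $0$ belongs to their sum. The opposite of $(c,O)$ is $(-c,O)$. For two
orbits the question is trivial. For more orbits, if one sign occurs only once,
the answer is Theorem~\ref{th:main}. If each sign occurs at least twice, the
answer is always yes: by (ii), the two convex combinations to be compared
contain all sufficiently negative constants. Orbits of central charge zero are
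not treated in this paper.

Another consequence is the list of all invariant convex sets, closed or not.

\begin{coro}\label{cor:convex}
The nonempty $\cD$-invariant convex subsets of $\cQ$ are:
\begin{enumerate}
\item the space $\cQ$;
\item the sets $\{h<\eta\}$ and $\{h\leq\eta\}$, for $\eta<\pi^2$;
\item the four sets obtained by adding to $\{h<\pi^2\}$ none, one or both of
the two orbits with $h=\pi^2$ and $k=0$.
\end{enumerate}
\end{coro}

\bigskip
We now add currents. Let $K$ be a compact, simple and simply connected Lie
group. Normalize the invariant scalar product on its Lie algebra $\lk$ so that
the short coroots, viewed in the kernel of the exponential map, have square
length $2$. Let $\fg$ be the associated untwisted affine Lie algebra, with
basic imaginary root $\delta$, basic weight $\Lambda$ and fundamental coweights
$\varpi_j^\vee$. Consider the semidirect product of the Virasoro algebra with
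the centrally extended loop algebra of $\lk$. A coadjoint orbit of central
charge $c>0$ and level $l>0$ is given by a quadruple $(c,l,O,a)$, where $O$ is
an orbit in $\cQ$ and $a$ is a point of the closed fundamental alcove of $K$
(see Section~\ref{sec:currents} for the conventions).

Fix two such orbits $(c_i,l_i,O_i,a_i)$, and a third one $(c,l,O,a)$ with
$c=c_1+c_2$ and $l=l_1+l_2$. They define dominant real weights of $\fg$:
$$
\lambda_i=l_i(a_i+\Lambda),\qquad \bar\mu=l(a+\Lambda).
$$
Let $G$ be the minimal Kac--Moody group of $\fg$, let $P_j$ be its maximal
standard parabolic subgroups, and let $(\epsilon_u)_{u\in W^{P_j}}$ be the
Schubert basis of $H^*(G/P_j,\ZZ)$. Let $\cI$ be the set of
$\iota=(j,u_1,u_2,v)$ such that the coefficient of $\epsilon_v$ in the deformed
product $\epsilon_{u_1}\odot_0\epsilon_{u_2}$ of \cite{BK,BrK} is $1$. For
$\iota\in\cI$, set
$$
b_\iota=\frac{\langle\lambda_1,u_1\varpi_j^\vee\rangle
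+\langle\lambda_2,u_2\varpi_j^\vee\rangle
-\langle\bar\mu,v\varpi_j^\vee\rangle}{\langle\delta,\varpi_j^\vee\rangle}.
$$
We will see that these numbers have a minimum. Set
\begin{equation}\label{eq:e}
e=\tfrac12\big(l_1|a_1|^2+l_2|a_2|^2-l|a|^2\big)-\min_{\iota\in\cI}b_\iota .
\end{equation}

\begin{theo}\label{th:currents}
The orbit $(c,l,O,a)$ is contained in the sum of the orbits $(c_1,l_1,O_1,a_1)$
and $(c_2,l_2,O_2,a_2)$ if and only if one of the following conditions holds:
\begin{itemize}
\item[(i)] $m(O)\leq k(O_1)+k(O_2)$;
\item[(ii)] $c\,h(O)+e<c_1h(O_1)+c_2h(O_2)$;
\item[(iii)] $c\,h(O)+e=c_1h(O_1)+c_2h(O_2)$, and $O$, $O_1$, $O_2$ are either
all constant or all equal.
\end{itemize}
\end{theo}

Besides the four steps above, the proof uses Ressayre's description of the
tensor cone of $\fg$ and his reduction rule on its faces \cite{Re}. Two
elementary computations of monodromies are postponed to
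Section~\ref{sec:tech}.

\tableofcontents

\section{Hill operators}\label{sec:hill}

This section recalls classical facts. An integral without bounds is taken over
one period.

\subsection{Monodromy}

For $q\in\cQ$, let $Y$ be the solution of
$$
Y'=\begin{pmatrix}0&1\\-q&0\end{pmatrix}Y,\qquad Y(0)=1 .
$$
The monodromy is $M(q)=Y(1)$, and its trace is denoted by $\Delta(q)$. The path
$Y_{|[0,1]}$ defines a lift $\tilde M(q)$ of $M(q)$ to the universal cover of
$\SL_2(\RR)$.

By Floquet theory \cite{MW}, the functions $\alpha$ and $h$ are continuous for
the uniform norm, and $h(q+s)$ tends to $\pm\infty$ with the constant $s$. If
$\alpha(q)$ is a positive integer $n$, then $(-1)^n\Delta(q)\geq2$. Otherwise
$\Delta(q)=2\cos\sqrt{h(q)}$.

If $u$ is a solution for $q$, then $\varphi'^{-1/2}\,u\circ\varphi$ is a
solution for $q^\varphi$. Hence $\alpha$, $\Delta$, $h$, $k$ and $m$ are
invariant under $\cD$. We use the classification of the orbits in the following
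form (see \cite{LP,Seg,Kir}, and \cite{BFP} for a detailed account).

\begin{prop}\label{prop:class}
Two potentials belong to the same orbit if and only if their lifted monodromies
are conjugate. Moreover:
\begin{enumerate}
\item if $\alpha(q)$ is not a positive integer, then $q$ belongs to the orbit
of the constant $h(q)$;
\item for each integer $n\geq1$, the orbits with $\alpha=n$ are the orbit of
the constant $\pi^2n^2$, two parabolic orbits, and one hyperbolic orbit for
each value of $|\Delta|>2$.
\end{enumerate}
\end{prop}

The two parabolic orbits occur at the lower and at the upper end of the $n$-th
spectral gap, when this gap is open. The invariants are as follows.
$$
\begin{array}{|l|c|c|c|}
\hline
\mbox{Orbit}&h&k&m\\ \hline
\mbox{constant }\eta<\pi^2&\eta&0&1\\
\mbox{constant }\eta\in\,]\pi^2n^2,\pi^2(n+1)^2[&\eta&n&n+1\\
\mbox{constant }\pi^2n^2&\pi^2n^2&n-1&n+1\\
\mbox{parabolic, lower end}&\pi^2n^2&n-1&n\\
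\mbox{hyperbolic}&\pi^2n^2&n&n\\
\mbox{parabolic, upper end}&\pi^2n^2&n&n+1\\ \hline
\end{array}
$$

\subsection{Conjugate points}

If $\alpha(q)=0$, then $f_q$ is identically $+\infty$. Otherwise $f_q$ is an
increasing homeomorphism of $\RR$ that commutes with $x\mapsto x+1$ and has
translation number $1/\alpha(q)$. It follows that
\begin{equation}\label{eq:kam}
k(q)\leq\alpha(q)\leq m(q)\quad\mbox{and}\quad\alpha(q)\leq k(q)+1 .
\end{equation}
It also follows that, for $n\geq1$, we have $\alpha(q)>n$ (resp.
$\alpha(q)<n$) if and only if $f_q^n(x)<x+1$ (resp. $f_q^n(x)>x+1$) for all
$x$. If $\alpha(q)=n$, then $f_q^n(x)=x+1$ for some $x$.

Let $H_0^1[x,y]$ be the Sobolev space of real functions on $[x,y]$ vanishing at
both ends, with the quadratic form
$$
Q_q(u)=\int_x^y(u'^2-qu^2).
$$
By Sturm theory, the index of $Q_q$ is the number of $n\geq1$ such that
$f_q^n(x)<y$. The form is positive definite if $y<f_q(x)$. If $y=f_q(x)$, it is
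nonnegative and vanishes only on the solutions for $q$; a nonzero such solution
has no zero in $]x,y[$. In particular, $k(q)$ is the largest index of $Q_q$ on
an interval of length $1$.

When $f_q^n(x)\leq x+1$, let $N_q^n(x)\subset H^1_0[x,x+1]$ be spanned by the
restrictions of a solution vanishing at $x$ to its first $n$ nodal intervals,
extended by zero. This space has dimension $n$, and $Q_q$ vanishes identically
on it.

\subsection{The energy bound}

The next lemma is known (see \cite{BFP,Neeb}). We give a short proof.

\begin{lemma}\label{lem:mean}
If $k(q)=0$, then $\int q\leq h(q)$, with equality only if $q$ is constant.
\end{lemma}

\begin{proof}
For every $x$, the form $Q_q$ is nonnegative on the function
$y\mapsto\sin\pi(y-x)$ of $H^1_0[x,x+1]$. Integrating over $x\in[0,1]$, we get
$\int q\leq\pi^2$. In case of equality these functions are solutions, so that
$q=\pi^2$. This proves the lemma when $h(q)=\pi^2$.

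Otherwise $\eta=h(q)<\pi^2$ by \eqref{eq:kam}, and $q=\eta^\varphi$ for some
$\varphi\in\cD$. Then
$$
q=(\pi^2)^\varphi-(\pi^2-\eta)\varphi'^2 .
$$
The integral of the first term is at most $\pi^2$, by the first part of the
proof. Moreover $\int\varphi'^2\geq1$, with equality only if $\varphi'=1$.
\end{proof}

\section{Inequalities for sums of orbits}

In view of Theorem~\ref{th:currents}, we allow an additional term. In this
section, $t_1,\dots,t_r$ are as in Theorem~\ref{th:main}, and we fix potentials
such that
\begin{equation}\label{eq:sum}
q=t_1q_1+\cdots+t_rq_r-w,\qquad w\geq0 .
\end{equation}
This relation is preserved by $\cD$ if $w$ is transformed into
$\varphi^*w=(w\circ\varphi)\varphi'^2$. The number $\ell=\int\sqrt w$ is
invariant, and $\int w\geq\ell^2$, with equality only if $w$ is constant. We
write $f_i,h_i,k_i$ for $f_{q_i},h(q_i),k(q_i)$, and we set
$$
n=k_1+\cdots+k_r,\qquad F=\min(f_1,\dots,f_r).
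$$

\subsection{Counting conjugate points}

\begin{lemma}\label{lem:min}
We have $F\leq f_q$. If $F(x)=f_q(x)<+\infty$, then $w=0$ and
$q_1=\cdots=q_r=q$ on $[x,f_q(x)]$.
\end{lemma}

\begin{proof}
Assume that $f_q(x)$ is finite, and let $u\in H^1_0[x,f_q(x)]$ be a nonzero
solution for $q$. Then
$$
0=Q_q(u)=\sum_it_iQ_{q_i}(u)+\int_x^{f_q(x)}wu^2 .
$$
Some $Q_{q_i}(u)$ is nonpositive, whence $f_i(x)\leq f_q(x)$. If
$F(x)=f_q(x)$, all the forms $Q_{q_i}$ are nonnegative on this interval, so
every term vanishes. Then $u$ is a solution for each $q_i$. Since $u$ has no
interior zero, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:count}
Assume that $m(q)>n$ and that at least two of the $k_i$ are nonzero. Then $w=0$
and $q_1=\cdots=q_r=q$.
\end{lemma}

\begin{proof}
The first assumption gives $f_q^n(x)\leq x+1$ for all $x$. In particular $f_q$
and $F$ are finite. Call $(i_1,\dots,i_n)$ an {\it itinerary} of $x$ if
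$F^s(x)=f_{i_s}(F^{s-1}(x))$ for $s=1,\dots,n$.

We claim that some point $x$ has an itinerary in which some index $i$ occurs at
least $k_i+1$ times. If $F=f_i$ for some $i$, the constant itinerary works,
because $n\geq k_i+1$. Otherwise, the closed sets $\{F=f_i\}$ cover $\RR$ and
none of them is $\RR$. Two of them must meet, at a point $x$. This point has
two itineraries which differ only in their first term. In one of them, the
numbers of occurrences of the indices are not $(k_1,\dots,k_r)$. Since they add
up to $n$, the claim follows.

All the maps $f_j$ are nondecreasing and larger than the identity. For $x$ and
$i$ as in the claim, we get
$$
x+1\leq f_i^{k_i+1}(x)\leq F^n(x)\leq f_q^n(x)\leq x+1 .
$$
Since $F\leq f_q$ and both are strictly increasing, this forces
$F^s(x)=f_q^s(x)$ for all $s\leq n$. Lemma~\ref{lem:min} applies to the $n$
intervals $[F^{s-1}(x),F^s(x)]$, and these cover $[x,x+1]$.
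\end{proof}

\subsection{The linear inequality}

\begin{prop}\label{prop:ineq}
Assume \eqref{eq:sum} and $m(q)>k_1+\cdots+k_r$. Then
\begin{equation}\label{eq:ineq}
h(q)\leq t_1h_1+\cdots+t_rh_r-\ell^2 .
\end{equation}
In case of equality, the orbits of $q,q_1,\dots,q_r$ are all constant or all
equal.
\end{prop}

\begin{proof}
There is nothing to prove if $w=0$ and all the $q_i$ are equal. By
Lemma~\ref{lem:count}, we may thus assume that $k_1=n$ and
$k_2=\cdots=k_r=0$.

\medskip
\noindent\underline{Case $n=0$.}
Here $f_q(x)\geq F(x)\geq x+1$ for all $x$, so $\alpha(q)\leq1$. If
$\alpha(q)=1$, then $f_q(x)=F(x)=x+1$ for some $x$, and Lemma~\ref{lem:min}
shows that $w=0$ and that all the $q_i$ are equal. If $\alpha(q)<1$, we may act
by $\cD$ and assume that $q$ is constant. Then \eqref{eq:ineq} follows by
integrating \eqref{eq:sum} and applying Lemma~\ref{lem:mean}. In case of
equality, every $q_i$ is constant.

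\medskip
\noindent\underline{Case $n\geq1$.}
Set
$$
p=\frac{t_2q_2+\cdots+t_rq_r-w}{1-t_1},\qquad
\eta=\frac{t_2h_2+\cdots+t_rh_r-\ell^2}{1-t_1}.
$$
The form $Q_p$ is nonnegative on every interval of length $1$, that is,
$k(p)=0$. By Lemma~\ref{lem:mean},
\begin{equation}\label{eq:eta}
\int p^\varphi\leq\eta\qquad\mbox{for all }\varphi\in\cD,
\end{equation}
with equality only if $q_2^\varphi,\dots,q_r^\varphi$ and $\varphi^*w$ are
constant. Consider the segment $p_t=tq_1+(1-t)p$, so that $p_{t_1}=q$ and
$p_1=q_1$. We first show that
\begin{equation}\label{eq:band}
n<\alpha(p_t)<n+1\qquad\mbox{for }t_1<t<1 .
\end{equation}

Suppose that $\alpha(p_t)\geq n+1$. Then $f_{p_t}^{n+1}(x)\leq x+1$ for some
$x$. Since $n+1\geq2$, every element of $N^{n+1}_{p_t}(x)$ has a zero in
$]x,x+1[$. Hence $Q_p$ is positive definite on this space. As
$tQ_{q_1}+(1-t)Q_p$ vanishes on it, $Q_{q_1}$ is negative definite on it. This
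contradicts $k_1=n$.

For the other inequality, fix any $x$. Since $m(q)>n$, the space $N^n_q(x)$ is
defined. Suppose that $Q_p$ vanishes on a nonzero element $u$ of it. Then $u$
is a solution for $p$ without zero in $]x,x+1[$, and hence it is also a
solution for $q$. This gives $p=q=q_1$, which contradicts $k_1\geq1$. So $Q_p$
is positive definite on $N^n_q(x)$, and
$$
Q_{p_t}=\frac t{t_1}Q_q-\Big(\frac t{t_1}-1\Big)Q_p
$$
is negative definite on it. Thus $f_{p_t}^n(x)<x+1$ for all $x$, and
\eqref{eq:band} is proved.

Fix $t\in\,]t_1,1[$. By \eqref{eq:band} and Proposition~\ref{prop:class}, there
is $\varphi\in\cD$ such that $p_t^\varphi$ is the constant $h(p_t)$. The action
of $\varphi$ is affine and preserves $h$. So Lemma~\ref{lem:diff} and
\eqref{eq:eta} give
$$
\frac{d}{dt}h(p_t)=\int(q_1^\varphi-p^\varphi)
=\frac1t\Big(h(p_t)-\int p^\varphi\Big)\geq\frac{h(p_t)-\eta}t .
$$
Therefore the continuous function $t\mapsto(h(p_t)-\eta)/t$ is nondecreasing on
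$[t_1,1]$. Comparing its values at the two ends, we obtain
$h(q)\leq t_1h_1+(1-t_1)\eta$, which is \eqref{eq:ineq}.

In case of equality this function is constant, so \eqref{eq:eta} is an equality
for the above $\varphi$. Then $q_2^\varphi,\dots,q_r^\varphi$, $\varphi^*w$ and
$p_t^\varphi$ are constant. Hence so are $q_1^\varphi$ and $q^\varphi$.
\end{proof}

\section{Comparison of orbits}

Write $O'\prec O$ if there exist $p\in O'$ and $q\in O$ such that $p<q$
everywhere. Since $q^\varphi-p^\varphi=\varphi^*(q-p)$, either one of $p$ and
$q$ may then be prescribed in its orbit. In particular $\prec$ is transitive.

\begin{lemma}\label{lem:order1}
If $h(O')<h(O)$, then $O'\prec O$.
\end{lemma}

\begin{proof}
Let $p\in O'$ and $q\in O$. Choose $\eta$ strictly between the two heights and
not of the form $\pi^2n^2$. By continuity, there are constants $s,s'>0$ such
that $h(p+s')=\eta=h(q-s)$. By Proposition~\ref{prop:class}, $p+s'$ and $q-s$
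belong to the same orbit. We conclude by transitivity.
\end{proof}

\begin{lemma}\label{lem:order2}
If $m(O')\leq k(O)$, then $O'\prec O$.
\end{lemma}

\begin{proof}
Let $p\in O'$ and $q\in O$. By \eqref{eq:kam},
$\alpha(p)\leq m(p)\leq k(q)\leq\alpha(q)$. By Lemma~\ref{lem:order1}, we may
assume that these four numbers are equal to the same integer $n\geq1$.

For small $\eps>0$, we still have $k(q-\eps)\geq n$. Since $f_q^n(x)=x+1$ for
some $x$, Sturm's comparison theorem gives $m(q-\eps)\leq n$. In the same way,
$m(p+\eps)\leq n\leq k(p+\eps)$. Replacing $q$ by $q-\eps$ and $p$ by $p+\eps$,
we may assume that $k=\alpha=m=n$ for both potentials.

Let $u_x$ be the solution for $q$ with $u_x(x)=0$ and $u_x'(x)=1$, and set
$\beta(x)=u_x(x+1)$. This is the upper right entry of $Y(x)M(q)Y(x)^{-1}$.
Since $f_q^{n-1}(x)<x+1<f_q^{n+1}(x)$, the number $(-1)^n\beta(x)$ has the sign
of $x+1-f_q^n(x)$. So $\beta$ takes both signs. On a conjugacy class of
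$\SL_2(\RR)$ of trace $\pm2$, the upper right entry does not take both signs.
Hence $(-1)^n\Delta(q)>2$, and likewise $(-1)^n\Delta(p)>2$.

Choose $x\in\,]0,1[$ with $(-1)^n\beta(x)>0$. Subtracting from $q$ a Dirac mass
of weight $s$ at $x$ changes the trace of the monodromy into
$\Delta(q)+s\beta(x)$. Fix $s_0>0$ such that
$|\Delta(q)+s_0\beta(x)|>|\Delta(p)|$. Let $\chi\geq0$ be a smooth periodic
bump of integral $1$ concentrated near $x$. By Lemma~\ref{lem:cont}, if $\chi$
is narrow enough, then
$$
|\Delta(q-s\chi)|>2\ \mbox{ for }0\leq s\leq s_0,\qquad
|\Delta(q-s_0\chi)|>|\Delta(p)| .
$$
Set $\tilde q=q-s_0\chi$. The continuous function $\alpha$ takes integer values
where $|\Delta|>2$, so $\alpha(\tilde q)=n$.

For a large constant $s$ we have $\alpha(\tilde q-s)=0$. So there is a first
$s_1>0$ with $|\Delta(\tilde q-s_1)|=2$. For some $s\in\,]0,s_1[$, we then have
$|\Delta(\tilde q-s)|=|\Delta(p)|$ and $\alpha(\tilde q-s)=n$. By
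Proposition~\ref{prop:class}, the potential $\tilde q-s<q$ belongs to $O'$.
\end{proof}

\section{Construction of sums}

In this section, $r\geq2$, the $t_i$ and the orbits $O_i$ are as in
Theorem~\ref{th:main}, and $w\in\cQ$ is fixed. Set
$$
\Sigma=t_1O_1+\cdots+t_rO_r-w .
$$

\subsection{Lowering a sum}

\begin{prop}\label{prop:lower}
If $q\in\Sigma$ and $p<q$, then the orbit of $p$ meets $\Sigma$.
\end{prop}

\begin{proof}
Write $q=\sum t_iq_i-w$ with $q_i\in O_i$. By Lemma~\ref{lem:diff}, there is an
affine family $(p_s)$ of potentials, indexed by a neighborhood of $0$ in
$\RR^3$, such that $p_0=p$ and such that $s\mapsto\tilde M(p_s)$ is a
diffeomorphism onto an open set. Let $B$ be a closed ball centered at $0$ in
this neighborhood, so small that $p_s<q$ for $s\in B$. Set
$\rho_s=\sqrt{q-p_s}$.

Since $r\geq2$, there are real numbers $\kappa_i$ with $\sum t_i\kappa_i=0$ and
$\sum t_i\kappa_i^2=8$. For $s\in B$ and a positive integer $N$, set
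$$
\psi(x)=\rho_s(x)\frac{\sin2\pi Nx}{2\pi N},\qquad
\varphi_i(x)=\int_0^xe^{\kappa_i\psi}\Big/\int_0^1e^{\kappa_i\psi}.
$$
Then $\varphi_i\in\cD$, and $p_{s,N}=\sum t_iq_i^{\varphi_i}-w$ belongs to
$\Sigma$. When we expand it by \eqref{eq:action}, the terms in $\psi''$ cancel:
$$
p_{s,N}=\sum_it_i(q_i\circ\varphi_i)\varphi_i'^2-w-2\psi'^2 .
$$
Uniformly in $s$ and $x$, we have $\varphi_i'=1+O(1/N)$ and
$\psi'=\rho_s\cos2\pi Nx+O(1/N)$. Hence
$$
p_{s,N}=p_s-\rho_s^2\cos4\pi Nx+O(1/N).
$$
So the primitive of $p_{s,N}-p_s$ vanishing at $0$ tends to $0$, uniformly on
$B\times[0,1]$. By Lemma~\ref{lem:cont}, $\tilde M(p_{s,N})$ tends to
$\tilde M(p_s)$ uniformly on $B$.

For large $N$, we can thus write
$\tilde M(p_{s,N})=\tilde M(p_{\theta_N(s)})$, where $\theta_N:B\to\RR^3$ is
continuous and tends uniformly to the identity. For large $N$, the map
$s\mapsto s-\theta_N(s)$ sends $B$ to itself, and has a fixed point $s$ by
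Brouwer's theorem. Then $\tilde M(p_{s,N})=\tilde M(p)$. By
Proposition~\ref{prop:class}, $p_{s,N}$ belongs to the orbit of $p$.
\end{proof}

\subsection{Constants and wells}

\begin{prop}\label{prop:exist}
An orbit $O$ meets $\Sigma$ as soon as
$$
h(O)<\sum_it_ih(O_i)-\max w\qquad\mbox{or}\qquad m(O)\leq\sum_ik(O_i).
$$
\end{prop}

\begin{proof}
Assume the first condition. Choose $\eta_i<h(O_i)$ such that
$\eta=\sum t_i\eta_i-\max w$ is larger than $h(O)$. By Lemma~\ref{lem:order1},
there are $q_i\in O_i$ and $p\in O$ with $q_i>\eta_i$ and $p<\eta$. Then
$p<\sum t_iq_i-w$, and Proposition~\ref{prop:lower} applies.

Assume now the second condition, and set $k_i=k(O_i)$ and $n=\sum k_i$. By
Lemma~\ref{lem:order2} and Proposition~\ref{prop:lower}, it suffices to find
$q\in\Sigma$ with $k(q)\geq n$. If $k_i=0$, fix any $q_i\in O_i$. Choose $n$
distinct points $x_{ij}$ in $]0,1[$, where $1\leq j\leq k_i$. Choose smooth
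functions $u_{ij}$ with disjoint compact supports in $]0,1[$, such that
$u_{ij}=1$ near $x_{ij}$. Let $\chi_{ij}\geq0$ be a smooth periodic function of
integral $1$, supported within distance $\eps$ of $x_{ij}+\ZZ$. For $k_i\geq1$
and $R>0$, set
$$
p_i=R\sum_{j=1}^{k_i}\chi_{ij}.
$$
We take $\eps<1/R$, and so small that $u_{ij}=1$ on
$[x_{ij}-\eps,x_{ij}+\eps]$.

Fix $i$ with $k_i\geq1$, and let $y<y'$ be consecutive points of
$\bigcup_j(x_{ij}+\ZZ)$. If $u\in H^1_0[y,y']$, then
$u^2\leq\eps\int_y^{y+\eps}u'^2$ on $[y,y+\eps]$, and similarly near $y'$.
Hence
$$
Q_{p_i}(u)\geq(1-R\eps)\int_y^{y'}u'^2 .
$$
So $f_{p_i}(y)>y'$. Iterating, we get $f_{p_i}^{k_i}(y)>y+1$, that is,
$m(p_i)\leq k_i$. By Lemma~\ref{lem:order2}, there is $q_i\in O_i$ with
$q_i>p_i$.

Set $q=\sum t_iq_i-w$. Then $Q_q(u_{ij})\leq C-t_iR$, with $C$ independent of
$R$ and $\eps$. For large $R$, the form $Q_q$ is negative definite on the span
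of the $u_{ij}$. Hence $k(q)\geq n$.
\end{proof}

\subsection{The main result}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $w=0$. Then $\Sigma$ is $\cD$-invariant, so it contains every orbit that
it meets. If $O\subset\Sigma$ and (i) fails, then (ii) or (iii) holds by
Proposition~\ref{prop:ineq}. Conversely, (i) and (ii) are sufficient by
Proposition~\ref{prop:exist}. In case (iii), take the $q_i$ all constant, or
all equal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
Let $O_1$ and $O_2$ be orbits with $k=0$. By Theorem~\ref{th:main}, an orbit
contained in $t_1O_1+t_2O_2$ either equals $O_1$ or has height less than
$\max(h(O_1),h(O_2))$. Hence the listed sets are convex.

Conversely, let $C$ be a nonempty invariant convex set. If it contains an orbit
with $k\geq1$, condition (i) applied to sufficiently many copies of this orbit
shows that $C=\cQ$. Otherwise, $C$ is a union of orbits with $k=0$. By (ii),
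together with any orbit it contains all the orbits of smaller height. There is
one orbit of each height $\eta<\pi^2$, and the only other orbits with $k=0$ are
the two of the statement. So $C$ is in the list.
\end{proof}

\section{The case of current algebras}\label{sec:currents}

\subsection{Notation}

A {\it connection} is a smooth map $A:\RR\to\lk$ of period $1$. A smooth loop
$g$ in $K$ acts by $A\mapsto\Ad(g)A-g'g^{-1}$. Each orbit for this action
contains exactly one constant $a$ of the closed fundamental alcove; we say that
$A$ has {\it type} $a$. The type records the conjugacy class of the holonomy,
and is preserved by the action $A\mapsto(A\circ\varphi)\varphi'$ of $\cD$.

An element of the smooth dual of the semidirect product has four linear
coordinates: the central charge $c$, the level $l$, the current $J$ and the
energy density $T$. For $c,l>0$, we use the Sugawara decomposition
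$$
J=lA,\qquad T=\tfrac l2|A|^2-cq ,
$$
which also fixes our normalization of $c$. In the coordinates $(q,A)$, loops
act on $A$ and fix $q$, and $\cD$ acts on both. So the orbit $(c,l,O,a)$ is the
set of pairs $(q,A)$ with $q\in O$ and $A$ of type $a$. The sum of two elements
$(q_1,A_1)$ and $(q_2,A_2)$ is the pair $(q,A)$ given by
\begin{equation}\label{eq:sumA}
A=\frac{l_1A_1+l_2A_2}l,\qquad q=t_1q_1+t_2q_2-w,\qquad
w=\frac{l_1l_2}{2lc}|A_1-A_2|^2 ,
\end{equation}
where $t_i=c_i/c$.

Call $(A_1,A_2)$ {\it admissible} if $A_1$, $A_2$ and $A$ have types $a_1$,
$a_2$ and $a$. Set
$$
E(A_1,A_2)=\frac{l_1l_2}{2l}\int|A_1-A_2|^2 .
$$

The coadjoint orbit of the weight $l(a+\Lambda)+b\delta$ of $\fg$ under the
smooth loop group is formed by the elements of level $l$, current $lA$ and total
energy $\frac l2\big(\int|A|^2-|a|^2\big)-b$, where $A$ has type $a$ (see
\cite[Chapter~4]{PS}). So an admissible pair is the same as a pair of points
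$\xi_1,\xi_2$ in the orbits of $\lambda_1,\lambda_2$ whose sum lies in the
orbit of $\bar\mu+b\delta$ for some $b$. Adding the energies, we find
\begin{equation}\label{eq:Eb}
E(A_1,A_2)=\tfrac12\big(l_1|a_1|^2+l_2|a_2|^2-l|a|^2\big)-b .
\end{equation}

\subsection{Results on the affine tensor cone}

Let $X^u=\overline{B^-uP_j/P_j}$ and $X_v=\overline{BvP_j/P_j}$, where $B$ and
$B^-$ are the standard opposite Borel subgroups of $G$. We use the following
results. The first is due to Brown and Kumar \cite[Section~3]{BrK} (see also
\cite[Section~4]{Re}).

\begin{itemize}
\item[(A)] If $(j,u_1,u_2,v)\in\cI$, then
$g_1X^{u_1}\cap g_2X^{u_2}\cap X_v$ is nonempty for all $g_1,g_2\in G$.
\end{itemize}

The other three are Proposition~4, Theorem~1 and Theorem~2 of \cite{Re}. They
assume that $\lambda_1$, $\lambda_2$ and $\mu=\bar\mu+b\delta$ are rational.

\begin{itemize}
\item[(B)] For every real $R$, only finitely many $\iota\in\cI$ satisfy
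$b_\iota<R$.
\item[(C)] If $b\leq b_\iota$ for all $\iota\in\cI$, then the irreducible
highest weight module $L(N\mu)$ is contained in
$L(N\lambda_1)\otimes L(N\lambda_2)$ for some $N>0$.
\item[(D)] If $b=b_\iota$ for some $\iota=(j,u_1,u_2,v)\in\cI$, then the
multiplicity in (C) equals the tensor product multiplicity for the Levi
subgroup $L_j$ of $P_j$ and the weights $Nu_1^{-1}\lambda_1$,
$Nu_2^{-1}\lambda_2$ and $Nv^{-1}\mu$.
\end{itemize}

\subsection{The least energy}

\begin{lemma}\label{lem:attain}
The numbers $b_\iota$ have a minimum. There is an admissible pair such that
$E(A_1,A_2)=e$ and such that $|A_1-A_2|$ is constant.
\end{lemma}

\begin{proof}
Assume first that $(\lambda_1,\lambda_2,\bar\mu)$ is rational. By (B), the
minimum is reached at some $\iota=(j,u_1,u_2,v)$. Set
$\mu=\bar\mu+b_\iota\delta$. By (C) and (D), the corresponding multiplicity for
$L_j$ is nonzero. This group is reductive and finite dimensional. By the
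classical relation between multiplicities and coadjoint orbits (see
\cite{BS}), there are $g_1,g_2$ in the compact form $K_j$ of its derived group
such that
\begin{equation}\label{eq:levi}
g_1u_1^{-1}\lambda_1+g_2u_2^{-1}\lambda_2=v^{-1}(\bar\mu+b_\iota\delta).
\end{equation}

In general, our triple belongs to a polytope $\Pi$ whose vertices are rational
triples of the same kind, with positive levels. Each $b_\iota$ is a linear
function of the triple. If it is less than $R$ somewhere on $\Pi$, then it is
less than $R$ at a vertex. Take $R$ larger than the maximum on $\Pi$ of one of
these functions. By (B), $\inf_\iota b_\iota$ is the minimum of finitely many
of them on $\Pi$. Now approximate our triple by rational points of $\Pi$.
Passing to a subsequence, we may assume that the same $\iota$ realizes the
minimum at all these points and, since $K_j$ is compact, that $g_1$ and $g_2$
converge. So \eqref{eq:levi} holds for our triple, with an index $\iota$ that
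realizes the minimum.

The two terms on the left of \eqref{eq:levi} define an admissible pair, and
$E(A_1,A_2)=e$ by \eqref{eq:Eb}. Both terms are fixed by the compact one
parameter subgroup generated by $\varpi_j^\vee$, which is central in $L_j$.
Since $\langle\delta,\varpi_j^\vee\rangle\neq0$, this subgroup acts on
connections by all the translations of the variable, each followed by
conjugation by a constant element of $K$. Hence $|A_1-A_2|$ is constant.
\end{proof}

The next proof is the argument of Hersch and Zwahlen \cite{HZ}, carried out for
loop groups.

\begin{lemma}\label{lem:least}
Every admissible pair satisfies
$$
\frac{l_1l_2}{2l}\Big(\int|A_1-A_2|\Big)^2\geq e .
$$
\end{lemma}

\begin{proof}
We first show that $E(A_1,A_2)\geq e$. Acting by a loop, we may write
$g_1\lambda_1+g_2\lambda_2=\mu$, where $g_1,g_2$ are smooth loops and
$\mu=\bar\mu+b\delta$. By \eqref{eq:Eb}, we have to show that $b\leq b_\iota$
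for every $\iota=(j,u_1,u_2,v)\in\cI$. This means that
\begin{equation}\label{eq:HZ}
\langle\mu,v\varpi_j^\vee\rangle\leq
\langle\lambda_1,u_1\varpi_j^\vee\rangle
+\langle\lambda_2,u_2\varpi_j^\vee\rangle .
\end{equation}

Every point of $G/P_j$ is of the form $x=gP_j$, where $g$ is a polynomial loop
in $K$. Set $y(x)=\Ad(g)\varpi_j^\vee$. The invariant form identifies a
positive multiple of $\varpi_j^\vee$ with a dominant integral weight $\varpi$.
Under this identification, the projection of $y(x)$ to the Cartan subalgebra is
a convex combination of the weights of the vector $gv_\varpi$, where
$v_\varpi$ is a unit highest weight vector of the unitary module $L(\varpi)$.
The coefficients are the square norms of its weight components. These weights
are at most $u\varpi$ if $x\in X^u$, and at least $v\varpi$ if $x\in X_v$. For
every dominant real weight $\lambda$, we deduce that
$$
\langle\lambda,y(x)\rangle\leq\langle\lambda,u\varpi_j^\vee\rangle
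\ \mbox{ on }X^u,\qquad
\langle\lambda,y(x)\rangle\geq\langle\lambda,v\varpi_j^\vee\rangle
\ \mbox{ on }X_v .
$$

Polynomial loops are dense among smooth loops in $K$
\cite[Proposition~3.5.3]{PS}. Let $\tilde g_1,\tilde g_2$ be polynomial loops
close to $g_1,g_2$, and let $x$ be a point of
$\tilde g_1X^{u_1}\cap\tilde g_2X^{u_2}\cap X_v$, given by (A). Then
$$
\langle\mu,v\varpi_j^\vee\rangle\leq\langle\mu,y(x)\rangle\leq
\sum_{i=1}^2\langle\lambda_i,u_i\varpi_j^\vee\rangle
+\langle\mu-\tilde g_1\lambda_1-\tilde g_2\lambda_2,\,y(x)\rangle .
$$
The set $y(X_v)$ is a compact subset of a finite dimensional subspace of $\fg$.
So the last term tends to $0$ as $\tilde g_i$ tends to $g_i$. This proves
\eqref{eq:HZ}.

Now set $X=A_1-A_2$ and $\rho=(|X|^2+\eps)^{1/2}$, with $\eps>0$. Let
$\varphi\in\cD$ be such that the derivative of $\varphi^{-1}$ is
$\rho/\int\rho$. The transform of $(A_1,A_2)$ by $\varphi$ is admissible, so
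$$
e\leq\frac{l_1l_2}{2l}\int|X\circ\varphi|^2\varphi'^2
=\frac{l_1l_2}{2l}\int\rho\,\int\frac{|X|^2}\rho
\leq\frac{l_1l_2}{2l}\int\rho\,\int|X| .
$$
It remains to let $\eps$ tend to $0$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{th:currents}]
Assume that the inclusion holds and that (i) fails. Apply
Proposition~\ref{prop:ineq} to \eqref{eq:sumA}. By Lemma~\ref{lem:least},
$c\ell^2\geq e$. Hence
$$
c\,h(O)+e\leq c\,h(O)+c\ell^2\leq c_1h(O_1)+c_2h(O_2).
$$
If the two ends are equal, then \eqref{eq:ineq} is an equality. So (ii) or
(iii) holds.

Conversely, fix the pair $(A_1,A_2)$ of Lemma~\ref{lem:attain}. The function
$w$ in \eqref{eq:sumA} is then the constant $e/c$. It suffices to find
$q_i\in O_i$ such that $t_1q_1+t_2q_2-w\in O$. In cases (i) and (ii), they are
given by Proposition~\ref{prop:exist}. In case (iii), if the three orbits are
constant, take $q_i=h(O_i)$. If they are equal, then $e=0$, and we take
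$q_1=q_2$.
\end{proof}

\section{Two lemmas on the monodromy}\label{sec:tech}

\begin{lemma}\label{lem:cont}
For $q\in\cQ$, set $P(x)=\int_0^xq$. Then $\tilde M(q)$ is the value at
$(P,P(1))$ of a continuous map defined on $L^2[0,1]\times\RR$. The same map
gives the monodromy of a smooth potential plus a Dirac mass in $]0,1[$.
\end{lemma}

\begin{proof}
Write $Y=\left(\begin{smallmatrix}1&0\\-P&1\end{smallmatrix}\right)Z$. Then
$Z(0)=1$ and
$$
Z'=\begin{pmatrix}-P&1\\-P^2&P\end{pmatrix}Z .
$$
This remains true in the presence of a Dirac mass, at which $Z$ is continuous.
The coefficients depend continuously in $L^1$ on $P\in L^2$. By Gronwall's
lemma, the path $Z$ depends continuously on $P$ for the uniform norm, and so
does the end point of its lift. The first factor of $Y$ lies in a subgroup
isomorphic to $\RR$, which lifts to the universal cover.
\end{proof}

\begin{lemma}\label{lem:diff}
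The differential of $M$ is surjective at every point of $\cQ$. At a constant
potential $\omega^2$ with $\omega>0$ and $\omega\notin\pi\ZZ$, the function $h$
is differentiable and $dh(\dot q)=\int\dot q$.
\end{lemma}

\begin{proof}
Let $(u_1,u_2)$ be the first row of $Y$. Variation of constants gives
$$
M^{-1}dM(\dot q)=\int Y^{-1}\begin{pmatrix}0&0\\-\dot q&0\end{pmatrix}Y
=\int_0^1\dot q\begin{pmatrix}u_1u_2&u_2^2\\-u_1^2&-u_1u_2\end{pmatrix}.
$$
Since $u_2/u_1$ is not constant near $0$, the functions $u_1^2$, $u_1u_2$ and
$u_2^2$ are linearly independent on $]0,1[$. The first assertion follows.

For $q=\omega^2$, the matrices $Y$ and $M$ commute, and the upper right entry
of $M$ is $\sin\omega/\omega$. Hence
$d\Delta(\dot q)=-\frac{\sin\omega}\omega\int\dot q$. Near $q$ we have
$\Delta=2\cos\sqrt h$, and the derivative of this function of $h$ at
$\omega^2$ is $-\frac{\sin\omega}\omega\neq0$.
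\end{proof}

\end{document}
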